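\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[plainpages=false]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uR}{\underline{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
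\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Extremal metrics and properness without geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending the work of Chen and Cheng, W. He proved that a K\"ahler class contains an extremal metric exactly when the modified Mabuchi energy is proper modulo automorphisms, and that properness can be tested on invariant metrics. We give a short proof of this theorem, a priori estimates included. Both directions follow from one compactness theorem for the twisted extremal equation and one monotonicity formula. The proof uses no geodesics, no convexity theorem, no finite energy potentials and no global uniqueness theorem, and the estimates need no Moser iteration.
\end{abstract}

\maketitle

\section{Introduction}

The a priori estimates of Chen and Cheng \cite{CC1,CC2,CC3} turned the existence of a constant scalar curvature K\"ahler metric into a question about the growth of Mabuchi's $\cK$-energy. Such a criterion had been predicted by Tian, who established it for K\"ahler--Einstein metrics on Fano manifolds without holomorphic vector fields \cite{Tian97}. Darvas and Rubinstein \cite{DR} formulated it in the presence of automorphisms, using Darvas' distance $d_1$ \cite{Da}. Its necessity was proved by Berman, Darvas and Lu \cite{BDL}, and its sufficiency by Chen and Cheng. He \cite{He} then treated Calabi's extremal metrics \cite{Ca1,Ca2}, with the following result.

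\begin{mainthm}[He]\label{main1}
Let $(M,\omega)$ be a compact K\"ahler manifold, $V$ an extremal vector field of $[\omega]$, and $G=\Aut_0(M,V)$. The class $[\omega]$ contains an extremal metric if and only if the modified energy $\cK_X$ is proper with respect to $d_1$ modulo $G$.
\end{mainthm}

He also showed that it suffices to consider metrics invariant under a maximal compact subgroup $K\subset G$, or under its reduced part $K_0$. The terminology is recalled in Definition \ref{def:proper}.

\begin{mainthm}[He]\label{main2}
The existence of an extremal metric in $[\omega]$ is also equivalent to the reductive properness of $\cK_X$ on $\cH_K$, and to its reduced properness on $\cH_{K_0}$.
\end{mainthm}

The proofs known to us, including those of the weighted generalizations \cite{AJL,HL,DJL,JP}, combine two large bodies of work. One consists of the Chen--Cheng estimates, in a version that allows an unbounded twisting form. The other is the geometry of the space of potentials: weak geodesics, the Berman--Berndtsson convexity and uniqueness theorems \cite{BB}, and the extension of the energy to the completion $\mathcal E^1$ together with the regularity of its minimizers. In \cite{He} the continuity path is moreover started by an adiabatic limit, following Hashimoto \cite{Ha}.

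Here we prove Theorems \ref{main1} and \ref{main2} without the second body of work and without the adiabatic limit, and we give a short, complete proof of the estimates. The analysis that we quote is listed in Section \ref{sec:MA}; it is standard theory of the Monge--Amp\`ere equation and of linear elliptic equations. There are three simplifications.

\begin{enumerate}
\item Every invariant metric solves \emph{some} twisted extremal equation. If its twisting form is moved linearly to a prescribed one, the prescribed twisted energy decreases along the solutions. This retracts the connected space of potentials onto the discrete set of solutions. Existence, uniqueness and minimality of twisted solutions follow together (Proposition \ref{prop:twisted}).
\item Given an extremal metric, we twist the equation by a small multiple of an arbitrary metric $\omega_\psi$. By compactness and continuity, the solution stays near the orbit of the extremal metric. Comparing its energy with that of $\psi$ gives linear properness (Proposition \ref{prop:coercive}).
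\item We estimate $\tr_\phi\omega$ and the gradient of the volume ratio together, by one Bochner inequality and a mean value inequality. Only a lower bound for the Ricci form enters, so the unbounded twisting form costs almost nothing (Proposition \ref{prop:estimate}).
\end{enumerate}

To our knowledge the arguments in (1) and (2) are new, but their ingredients have precedents. The twisted path is Chen's \cite{chen15}. The choice of a twisting form for which a given metric is a solution, and the positivity of the linearized operator, are found in \cite{Ha,He}. Chen and Cheng \cite{CC2} twist by varying metrics $\omega_\psi$ in their study of weak minimizers. Running a continuity method from a known solution goes back to Bando and Mabuchi \cite{BM} for uniqueness and to Tian \cite{Tian97} for properness. Seeking a contradiction at a fixed distance from the orbit is the device of \cite{DR}.

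The plan of the estimates is that of Chen and Cheng. To them are due the auxiliary Monge--Amp\`ere equation, the weighted integral estimate, the weight $e^{F/2}$ and the addition of a trace in the Bochner formula, and the absorption of the twisting potential into $F$. Our first step is essentially the version of their $C^0$ argument given by Y. Liu \cite{Liu}; see also \cite{DD,GP}. The Chern--Lu inequality was used for the integral estimate by Pan, T\^o and Trusiani \cite{PTT}, by Jubert and Pan \cite{JP}, and by Fong and J. Liu \cite{FL}. The last paper then reaches pointwise bounds by two Moser iterations. Lemma \ref{lem:mean} is a mean value inequality of the kind proved by Guo, Phong and Sturm \cite{GPS}.

\section{Preliminaries}

Let $M$ be connected, of dimension $n$, with complex structure $\sJ$. We write $dd^c=\sqrt{-1}\p\bar\p$ and
\[
\cH=\{\phi\in C^\infty(M):\omega_\phi=\omega+dd^c\phi>0\},\qquad
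\mu_\phi=\frac{\omega_\phi^n}{\int_M\omega^n}.
\]
Potentials are taken modulo constants unless a normalization is stated. We put $\Delta_\phi=\tr_\phi dd^c$ and $R_\phi=\tr_\phi\Ric(\omega_\phi)$, and $\uR$ is the average scalar curvature. For $\sigma\in\Aut_0(M)$, the potential of $\sigma^*\omega_\phi$ is denoted by $\sigma\cdot\phi$.

A real $(1,1)$-form $\beta$ defines through $\omega_\phi$ a Hermitian form $\beta(\cdot,\cdot)$ on $(1,0)$-forms. If $\beta$ is closed, its divergence is $\p\tr_\phi\beta$. Hence, for real functions $h$ and $\zeta$,
\begin{equation}\label{ibp}
\int h\,\langle\beta,dd^c\zeta\rangle\,\mu_\phi
=-\re\int\big(\beta(\p\zeta,\p h)+h\,\langle\p\zeta,\p\tr_\phi\beta\rangle\big)\mu_\phi .
\end{equation}

A \emph{Killing potential} is a real function $\zeta$ with $\cD\zeta:=\bar\p\nabla^{1,0}\zeta=0$. A metric is \emph{extremal} if its scalar curvature is a Killing potential.

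Fix a maximal compact subgroup $K\subset\Aut_0(M)$ and take $\omega$ to be $K$-invariant. By maximality, $K$ is the identity component of the isometry group of $\omega$. The fields $\sJ\nabla\zeta$, with $\zeta$ a Killing potential, form the ideal $\fk_0\subset\fk$ of fields with zeros. Let $K_0\subset K$ be the corresponding compact connected group and $G_0$ its complexification.

Let $\theta_X$ be the $L^2(\mu_0)$-projection of $R_0-\uR$ onto the Killing potentials, and put $X=\nabla^{1,0}\theta_X=V-\sqrt{-1}\sJ V$. By Futaki and Mabuchi \cite{FM}, the \emph{extremal vector field} $V$ does not depend on the choice of $K$-invariant metric in $[\omega]$. The field $\sJ V$ is central in $\fk$ and generates a torus $T\subset K_0$. The group $G=\Aut_0(M,V)$ is the centralizer of $T$ in $\Aut_0(M)$. It is connected, as the centralizer of a torus in a connected Lie group, and it contains $K$ and $G_0$. All maximal compact subgroups of $G$ are conjugate in $G$, so any of them can serve as $K$ without changing $V$.

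\begin{thm}[Calabi \cite{Ca2}]\label{calabi}
The identity component of the isometry group of an extremal metric is a maximal compact subgroup of $\Aut_0(M)$. If this subgroup is $K$, the Lie algebra of $G$ is
\begin{equation}\label{decomp}
\mathfrak g=\mathfrak a\oplus\fk_0\oplus\sJ\fk_0,
\end{equation}
where $\mathfrak a\subset\fk$ consists of the parallel vector fields.
\end{thm}

For a compact group $T\subset P\subset K$, let $\cH_P$ be the convex set of $P$-invariant potentials, and put $\cH_X=\cH_T$. The group $G$ preserves $\cH_X$. For $\phi\in\cH_X$, the function $\theta_X(\phi)=\theta_X+V(\phi)$ is the potential of $X$ with respect to $\omega_\phi$ that has $\mu_\phi$-mean zero. Its extrema are attained at zeros of $V$, so
\begin{equation}\label{theta}
|\theta_X(\phi)|\le\sup|\theta_X|.
\end{equation}

\subsection{The distance $d_1$}
We use the functionals
\[
\bI(\phi)=\int_0^1\!\!\int\phi\,\mu_{t\phi}\,dt,\quad
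I(\phi)=\int\phi\,(\mu_0-\mu_\phi),\quad
J(\phi)=\int\phi\,\mu_0-\bI(\phi),\quad \bJ=I-J.
\]
They satisfy the standard relations (see \cite[Chapter 4]{Ga})
\begin{equation}\label{IJ}
0\le \tfrac1n J\le\bJ\le nJ,\qquad \bJ\le I\le\osc\phi,\qquad
\delta\bJ=\int\delta\phi\,(\tr_\phi\omega-n)\,\mu_\phi .
\end{equation}
Let $d_1$ be the length distance of the norm $\int|\xi|\mu_\phi$ on $\cH$ \cite{Da}. With the normalization $\bI=0$, it is a distance on the K\"ahler forms in $[\omega]$ that does not depend on the base metric. For a subgroup $\Gamma\subset G$ put
\[
d_{1,\Gamma}(0,\phi)=\inf_{\sigma\in\Gamma}d_1(0,\sigma\cdot\phi),\qquad
J_\Gamma(\phi)=\inf_{\sigma\in\Gamma}J(\sigma\cdot\phi).
\]
The distance is needed only to state the theorems. Indeed $C^{-1}J-C\le d_1(0,\cdot)\le CJ+C$ by \cite[Proposition 5.5]{DR}, and therefore
\begin{equation}\label{dJ}
C^{-1}J_\Gamma-C\le d_{1,\Gamma}(0,\cdot)\le CJ_\Gamma+C .
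\end{equation}

\subsection{The Monge--Amp\`ere equation}\label{sec:MA}
Besides linear elliptic theory \cite{GT}, we quote the following results.
\begin{itemize}
\item (Tian \cite{Tian87}) There are $\alpha\in(0,1]$ and $C$ such that $\int e^{-\alpha\psi}\mu_0\le C$ for all $\psi\in\cH$ with $\sup\psi=0$.
\item (Yau \cite{Yau}, Ko\l odziej \cite{Ko}) Every smooth positive probability measure $h\mu_0$ equals $\mu_v$ for some $v\in\cH$. For $p>1$, $\osc v$ is bounded in terms of $\omega$, $p$ and $\|h\|_{L^p(\mu_0)}$.
\item (Bedford--Taylor \cite{BT}) The currents $\omega_\phi^k$ are weakly continuous under uniform convergence of continuous $\omega$-plurisubharmonic functions $\phi$.
\item (Y. Wang \cite{Wang}) Suppose that a continuous plurisubharmonic function $v$ on a ball has bounded Laplacian and solves $\det(v_{i\bar j})=e^h$ weakly, with $h$ H\"older continuous. Then $v\in C^{2,\gamma}_{\rm loc}$ for some $\gamma>0$, with interior bounds in terms of $\sup|v|$, $\sup\Delta v$ and the H\"older norm of $h$.
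\end{itemize}

\subsection{The modified $\cK$-energy and properness}
The modified energy on $\cH_X$ is defined by $\cK_X(0)=0$ and
\[
\delta\cK_X=-\int\delta\phi\,\big(R_\phi-\uR-\theta_X(\phi)\big)\mu_\phi .
\]
The entropy is $H(\phi)=\int\log(\mu_\phi/\mu_0)\,\mu_\phi\ge0$.

\begin{defn}[\cite{He}]\label{def:proper}
Call $\cK_X$ \emph{$(P,\Gamma)$-proper} if it is bounded below on $\cH_P$, and $\cK_X(\phi_j)\to\infty$ whenever $\phi_j\in\cH_P$ and $d_{1,\Gamma}(0,\phi_j)\to\infty$. It is \emph{proper modulo $G$} if it is $(T,G)$-proper. It is \emph{reductive-proper} if it is $(K,G)$-proper and \eqref{decomp} holds for a $K$-invariant metric. It is \emph{reduced-proper} if it is $(K_0,G_0)$-proper.
\end{defn}

The next lemma collects standard facts.

\begin{lemma}\label{lem:basic}
Let $\phi\in\cH_X$.
\begin{enumerate}
\item[(a)] $|\cK_X(\phi)-H(\phi)|\le C(1+\bJ(\phi))$.
\item[(b)] If $\psi\in\cH$ and $\sup\psi=0$, then $\int|\psi|\,\mu_\phi\le C(1+H(\phi))$.
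\item[(c)] $\cK_X$ is $G_0$-invariant. It is $G$-invariant if \eqref{decomp} holds, or if it is bounded below on $\cH_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives $\alpha\int|\psi|\mu_\phi\le H(\phi)+\log\int e^{-\alpha\psi}\mu_0$, which is (b).

For (a), take $\sup\phi=0$ and integrate
\[
\delta(\cK_X-H)=\int\delta\phi\,\big(\uR+\theta_X(\phi)-\tr_\phi\Ric(\omega)\big)\mu_\phi
\]
along the segment $t\phi$. By \eqref{theta} and \eqref{IJ},
\[
|\cK_X-H|\le C\int_0^1\!\!\int|\phi|\,(1+\tr_{t\phi}\omega)\,\mu_{t\phi}\,dt
=-C\big((n+1)\bI+\bJ\big).
\]
Finally $-\bI=J+\int|\phi|\mu_0\le n\bJ+C$.

For (c), the one-form $\delta\cK_X$ is $G$-invariant. So $\kappa(\sigma)=\cK_X(\sigma\cdot\phi)-\cK_X(\phi)$ does not depend on $\phi$, and $\kappa:G\to\R$ is a homomorphism. It vanishes on $K$, and it vanishes identically if $\cK_X$ is bounded below on $\cH_X$. If $\zeta$ is a Killing potential, the derivative of $\kappa$ along $\re\nabla^{1,0}\zeta$ is $-\int\zeta(R_0-\uR-\theta_X)\mu_0$. This is zero by the definition of $\theta_X$. Thus $d\kappa$ vanishes on $\fk+\sJ\fk_0$.
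\end{proof}

A \emph{twisting form} is a form $\chi=s\omega+dd^c\rho$, with $s\ge0$ and $\rho$ smooth and $T$-invariant. For $\phi\in\cH_X$ put
\begin{equation}\label{twisted}
\begin{split}
S_\chi(\phi)&=R_\phi-\uR-\theta_X(\phi)-\tr_\phi\chi+ns,\\
\cK_\chi(\phi)&=\cK_X(\phi)+s\bJ(\phi)+\int\rho\,(\mu_\phi-\mu_0).
\end{split}
\end{equation}
Then $\int S_\chi(\phi)\mu_\phi=0$ and $\delta\cK_\chi=-\int\delta\phi\,S_\chi(\phi)\mu_\phi$. We call $\phi$ a \emph{$\chi$-solution} if $S_\chi(\phi)=0$. A $0$-solution is an extremal metric with vector field $V$. Note that $S_\chi$ is affine in $\chi$, and that for $\ep\ge0$ and $\sigma\in G$,
\begin{equation}\label{symm}
S_{\chi+\ep\omega_\phi}(\phi)=S_\chi(\phi),\qquad
S_{\sigma^*\chi}(\sigma\cdot\phi)=\sigma^*S_\chi(\phi).
\end{equation}

\section{Extremal metrics and properness}

The following statement contains Theorems \ref{main1} and \ref{main2}, together with the linear lower bound of \cite{He}.

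\begin{thm}\label{thm:all}
These conditions are equivalent.
\begin{enumerate}
\item The class $[\omega]$ contains an extremal metric.
\item $\cK_X$ is proper modulo $G$.
\item $\cK_X$ is reductive-proper.
\item $\cK_X$ is reduced-proper.
\end{enumerate}
When they hold, there is an extremal metric with vector field $V$, and there are $\delta,C>0$ such that $\cK_X\ge\delta\,d_{1,G_0}(0,\cdot)-C$ on $\cH_X$.
\end{thm}

\subsection{A priori estimates}
In Lemma \ref{lem:mean} and Proposition \ref{prop:estimate} we write
\[
\Delta=\Delta_\phi,\qquad \mu=\mu_\phi=e^F\mu_0,\qquad u=\tr_\phi\omega,
\]
so that $\Delta\phi=n-u$. Pointwise norms refer to $\omega_\phi$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. Constants depend only on $(M,\omega,V)$ and on the number $A$ in the statements. By the arithmetic--geometric mean inequality,
\begin{equation}\label{amgm}
\tr_\phi\omega_v\ge n\,(\mu_v/\mu)^{1/n}\qquad(v\in\cH).
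\end{equation}

\begin{lemma}\label{lem:mean}
Suppose that $\phi\in\cH$ and $\int e^{2F}\mu_0\le A$. If $w$ is smooth, $g\ge0$ is continuous and $\Delta w\ge-g$, then
\[
\sup w\le C\big(\|w_+\|_1+\|g\|_{3n}\big).
\]
\end{lemma}

\begin{proof}
We may assume $w_+\not\equiv0$ and scale so that $\|w_+\|_{3n}+\|g\|_{3n}=1$. Choose a smooth $b$ with $1\le b-w_+-g\le2$. Then $1\le\|b\|_n\le\|b\|_{3n}\le3$. Solve $\mu_v=b^n\mu/\|b\|_n^n$. Since
\[
\int(b^ne^F)^{3/2}\mu_0\le\Big(\int b^{3n}\mu\Big)^{1/2}\Big(\int e^{2F}\mu_0\Big)^{1/2}\le C,
\]
Ko\l odziej's estimate bounds $\osc v$. It also bounds $\osc\phi$. By \eqref{amgm},
\[
\Delta\big(w+3(v-\phi)\big)\ge-g+nb-3n\ge w_+-3n .
\]
So $w\le3n$ at a maximum point of $w+3(v-\phi)$, and hence $w\le C$ everywhere. Undoing the scaling, we get $\sup w_+\le C(\|w_+\|_{3n}+\|g\|_{3n})$. Now apply Young's inequality to $\|w_+\|_{3n}\le(\sup w_+)^{1-1/(3n)}\|w_+\|_1^{1/(3n)}$.
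\end{proof}

In the main estimate, no bound on $\psi$ is assumed.

\begin{prop}\label{prop:estimate}
Let $\chi$ be a twisting form, let $0\le\ep\le\alpha/(6n+1)$, and let $\phi,\psi\in\cH_X$ with $\sup\phi=\sup\psi=0$. Suppose that $\phi$ is a $(\chi+\ep\omega_\psi)$-solution, that $\|\chi\|_{C^1(\omega)}\le A$ and that $H(\phi)\le A$. Then, with $f=F+\ep\psi$,
\[
|\phi|+|f|+|\p f|+u\le C,\qquad \tr_\omega\omega_\phi\le Ce^{-\ep\psi}.
\]
\end{prop}

\begin{proof}
Put $\eta=\Ric(\omega)-\chi-\ep\omega$. Since $\Ric(\omega_\phi)=\Ric(\omega)-dd^cF$ and $dd^c\psi\ge-\omega$, we have
\begin{equation}\label{system}
\Delta f=\tr_\phi\eta-\theta_X(\phi)-c,\qquad
\Ric(\omega_\phi)\ge-C\omega-dd^cf,
\end{equation}
where $c=\uR-n(s+\ep)$ is a bounded constant. In particular $|\Delta f|\le C(1+u)$, and we can fix a constant $B>0$ such that
\begin{equation}\label{sub}
\Delta(\pm f-B\phi)\ge u-C .
\end{equation}

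\emph{Step 1: $\phi$ and $f$ are bounded.}
We have $\|F\|_1\le H(\phi)+2/e$, so Lemma \ref{lem:basic}(b) gives $\|f\|_1+\|\phi\|_1\le C$. Choose a smooth $b$ with $1\le b-(f-B\phi)_+\le2$. Then $\|b\|_1\le C$. Solve $\mu_v=b\mu/\|b\|_1$ with $\sup v=0$. By \eqref{sub} and \eqref{amgm},
\[
\Delta\big(f-B\phi+\tfrac\alpha4v\big)\ge C^{-1}b^{1/n}-C .
\]
At a maximum point of $f-B\phi+\frac\alpha4v$ we thus have $f-B\phi\le b\le C$. As $v\le0$, the maximum itself is at most $C$. Since $\phi\le0$, it follows that
\[
F\le C-\tfrac\alpha4v-\ep\psi .
\]
Tian's estimate and the Cauchy--Schwarz inequality give $\int e^{2F}\mu_0\le C$. So $|\phi|\le C$ by Ko\l odziej's estimate. Lemma \ref{lem:mean}, applied to the two functions in \eqref{sub}, now gives $|f|\le C$.

\emph{Step 2: $\|u\|_p\le C_p$ for every $p<\infty$.}
At a point, take a frame that is unitary for $\omega_\phi$ and in which $\omega$ is diagonal, with entries $a_i$. Thus $u=\sum a_i$. Let $\Theta^k_{ij}$ be the difference between the connections of $\omega_\phi$ and $\omega$, and put $Q^2=\sum a_k|\Theta^k_{ij}|^2$. For any $(1,1)$-form $\beta$,
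\[
\p_i\tr_\phi\beta=\sum_j\nabla^\omega_i\beta_{j\bar j}-\sum_{j,k}\Theta_{ij}^k\beta_{k\bar j}.
\]
Take $\beta=\omega$, and then $\beta=\eta$, for which $|\eta_{k\bar j}|\le C\sqrt{a_ka_j}$ and $|\nabla^\omega_i\eta_{j\bar j}|\le C\sqrt{a_i}\,a_j$. This gives
\begin{equation}\label{gradtr}
|\p u|^2\le uQ^2,\qquad |\p\tr_\phi\eta|\le C\big(u^{3/2}+u^{1/2}Q\big).
\end{equation}
The Chern--Lu formula \cite{Lu} reads $\Delta u=Q^2+\langle\Ric(\omega_\phi),\omega\rangle-\sum R^\omega_{i\bar ij\bar j}$. By \eqref{system},
\begin{equation}\label{chernlu}
\Delta u\ge Q^2-\langle dd^cf,\omega\rangle-Cu^2 .
\end{equation}

Put $k=-f-B\phi$ and $\tau=u\omega_\phi-\omega$. Then $k$ is bounded and $0\le\tau\le u\omega_\phi$. Moreover
\[
-\langle dd^cf,\omega\rangle=\langle dd^ck,\omega\rangle+B(u-|\omega|^2)
\ge u\Delta k-\langle dd^ck,\tau\rangle-Bu^2 .
\]
So \eqref{sub}, \eqref{gradtr} and \eqref{chernlu} yield
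\[
\Delta\log u\ge-u^{-1}\langle dd^ck,\tau\rangle-C(1+u).
\]
For $p\ge1$ and $\lambda\ge p^2$, let $h=u^pe^{\lambda k}$ and $\xi=\p\log h$. Using \eqref{sub} again,
\begin{equation}\label{logh}
\Delta\log h\ge-p\,u^{-1}\langle dd^ck,\tau\rangle+(\lambda-Cp)u-C(\lambda+p).
\end{equation}
Integrate this against $h\mu$. The left side gives $-\int h|\xi|^2\mu$. By \eqref{ibp} with $\beta=\omega$, the form $\tau$ is divergence free. Since $p\,\p\log(h/u)=(p-1)\xi+\lambda\p k$, we get
\[
-p\int\frac hu\langle dd^ck,\tau\rangle\mu
=\re\int\frac hu\,\tau\big(\p k,(p-1)\xi+\lambda\p k\big)\mu
\ge-\frac{(p-1)^2}{4\lambda}\int\frac hu\,\tau(\xi,\xi)\mu
\ge-\int h|\xi|^2\mu .
\]
The gradient terms therefore drop out, and $(\lambda-Cp)\int hu\,\mu\le C(\lambda+p)\int h\,\mu$. Taking $\lambda=p^2+Cp$, we obtain $\int u^{p+1}\mu\le C_p\int u^p\mu$. Since $\int u\,\mu=n$, the claim follows by induction.

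\emph{Step 3: $u$ and $q=|\p f|^2$ are bounded.}
Bochner's formula and \eqref{system} give
\[
\Delta q\ge\sum|f_{ij}|^2+|dd^cf|^2-\sum f_{i\bar j}f_jf_{\bar i}-Cuq-2|\p\Delta f|\sqrt q .
\]
Also
\begin{gather*}
e^{-f/2}\Delta(e^{f/2}q)=\Delta q+\re\langle\p q,\p f\rangle+\tfrac14q^2+\tfrac12q\Delta f,\\
\langle\p q,\p f\rangle=\sum f_{ij}f_{\bar i}f_{\bar j}+\sum f_{i\bar j}f_jf_{\bar i}.
\end{gather*}
The terms $\sum f_{i\bar j}f_jf_{\bar i}$ cancel, and the terms with $f_{ij}$ combine with $\frac14q^2$ into $\sum|f_{ij}+\frac12f_if_j|^2\ge0$. By \eqref{system} and \eqref{gradtr}, $|\p\Delta f|\le C(u^{3/2}+u^{1/2}Q)+|X|$. Since $f$ is bounded, Young's inequality gives
\[
\Delta(e^{f/2}q)\ge e^{f/2}|dd^cf|^2-Q^2-C(1+u)q-Cu^2-|X|^2 .
\]
On the other hand, \eqref{chernlu} and $|\omega|\le u$ give
\[
\Delta u\ge Q^2-e^{f/2}|dd^cf|^2-Cu^2 .
\]
Adding the two, we find that $w=e^{f/2}q+u$ satisfies
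\begin{equation}\label{bochner}
\Delta w\ge-C(1+u)w-|X|^2 .
\end{equation}

Now
\begin{equation}\label{upper}
|X|^2\le C\tr_\omega\omega_\phi,\qquad
\tr_\omega\omega_\phi\le ne^Fu^{n-1}\le Ce^{-\ep\psi}u^{n-1},
\end{equation}
and $\int e^{-6n\ep\psi}\mu\le C\int e^{-(6n+1)\ep\psi}\mu_0\le C$. With Step 2, this bounds $|X|^2$ in $L^{3n}(\mu)$. Also $\|w\|_1\le C$, because $\int q\,\mu=-\int f\Delta f\,\mu\le C$. Lemma \ref{lem:mean} applied to \eqref{bochner} gives
\[
\sup w\le C+C\|1+u\|_{6n}\|w\|_{6n}\le C+C(\sup w)^{1-1/(6n)} .
\]
Hence $w\le C$, and \eqref{upper} gives the bound on $\tr_\omega\omega_\phi$.
\end{proof}

\begin{thm}[Compactness]\label{thm:compact}
Let $\chi_j\to\chi$ be a smoothly convergent sequence of twisting forms. Let $\ep_j\ge0$ tend to $0$, and let $\psi_j\in\cH_X$ be arbitrary. If $\phi_j$ are $(\chi_j+\ep_j\omega_{\psi_j})$-solutions with bounded entropy, then a subsequence converges uniformly to a smooth $\chi$-solution. If all $\ep_j$ vanish, the convergence is smooth.
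\end{thm}

\begin{proof}
Normalize $\sup\phi_j=\sup\psi_j=0$ and fix $p>2n$. For large $j$, H\"older's inequality gives
\[
1\le\int e^{-p\ep_j\psi_j}\mu_0\le\Big(\int e^{-\alpha\psi_j}\mu_0\Big)^{p\ep_j/\alpha}\longrightarrow1 .
\]
As $e^{-\ep_j\psi_j}\ge1$, these functions tend to $1$ in $L^p(\mu_0)$. Proposition \ref{prop:estimate} gives
\[
C^{-1}\omega\le\omega_{\phi_j}\le Ce^{-\ep_j\psi_j}\omega,\qquad |\p f_j|^2_\omega\le Ce^{-\ep_j\psi_j}.
\]
So $\phi_j$ is bounded in $W^{2,p}$ and $f_j$ in $W^{1,p}$. Along a subsequence, $\phi_j\to\phi$ in $C^1$ and $f_j\to f$ uniformly. The limit $f$ lies in $W^{1,p}$ and is therefore H\"older continuous.

We have $C^{-1}\omega\le\omega_\phi\le C\omega$ as currents. By the Bedford--Taylor theorem, $\omega_\phi^n=e^f\omega^n$, and the equation in \eqref{system} passes to the limit in the form
\[
n\int f\,dd^c\zeta\wedge\omega_\phi^{n-1}
=\int\zeta\,\big(n(\Ric(\omega)-\chi)\wedge\omega_\phi^{n-1}-(\theta_X(\phi)+c)\,\omega_\phi^n\big)
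\qquad(\zeta\in C^\infty(M)).
\]
Wang's theorem gives $\phi\in C^{2,\gamma}$. Since $\omega_\phi^{n-1}$ is closed, $f$ is a weak solution of a uniformly elliptic equation in divergence form, with H\"older coefficients and bounded right side. So $f\in C^{1,\gamma}$ by \cite[Section 8.11]{GT}. Differentiating the Monge--Amp\`ere equation gives $\phi\in C^{3,\gamma}$. Schauder theory, applied alternately to the two equations, shows that $\phi$ is smooth. It is then a $\chi$-solution. If all $\ep_j$ vanish, the same bootstrap applies to the $\phi_j$, with uniform bounds.
\end{proof}

\subsection{Properness implies existence}
Fix a compact group $T\subset P\subset K$ and an exponent $\gamma\in(0,1)$.

\subsubsection{Openness}
At a $\chi$-solution $\phi$, the linearization of $-S_\chi$ is
\[
L\zeta=\Delta_\phi^2\zeta+\langle\Ric(\omega_\phi)-\chi,dd^c\zeta\rangle+V(\zeta).
\]
The trace of the closed form $\Ric(\omega_\phi)-\chi$ is $\theta_X(\phi)$ plus a constant. When \eqref{ibp} is applied to this form, the divergence term therefore cancels $V(\zeta)$. Together with the Bochner identity
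\[
\int\Delta_\phi\zeta\,\Delta_\phi\zeta'\,\mu_\phi=\re\int\big(\langle\cD\zeta,\cD\zeta'\rangle+\Ric(\omega_\phi)(\p\zeta,\p\zeta')\big)\mu_\phi,
\]
this gives
\begin{equation}\label{hess}
\int\zeta'L\zeta\,\mu_\phi=\re\int\big(\langle\cD\zeta,\cD\zeta'\rangle+\chi(\p\zeta,\p\zeta')\big)\mu_\phi .
\end{equation}

\begin{lemma}\label{lem:open}
Let $\chi_y$ be a smooth finite-dimensional family of positive $P$-invariant twisting forms, and let $\phi\in\cH_P$ be a $\chi_{y_0}$-solution. For $y$ near $y_0$ there is exactly one $P$-invariant $\chi_y$-solution near $\phi$ in $C^{4,\gamma}/\R$. It is smooth and depends smoothly on $y$.
\end{lemma}

\begin{proof}
The operator $L$ is elliptic and commutes with $P$. By \eqref{hess} it is symmetric, and its kernel consists of the constants. Apply the implicit function theorem to $\phi\mapsto S_{\chi_y}(\phi)\mu_\phi/\mu_0$, which takes values in the $P$-invariant $C^\gamma$ functions of $\mu_0$-mean zero. Smoothness follows from elliptic regularity.
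\end{proof}

\subsubsection{Closedness}
The next proposition takes the place of the convexity of the $\cK$-energy.

\begin{prop}\label{prop:twisted}
Suppose that $\cK_X+s_0\bJ$ is bounded below on $\cH_P$ for some $s_0\ge0$. Let $\chi=s\omega+dd^c\rho$ be a positive $P$-invariant twisting form with $s>s_0$. Then $\cH_P$ contains exactly one $\chi$-solution, and it minimizes $\cK_\chi$ on $\cH_P$.
\end{prop}

\begin{proof}
On $\cH_P$ we have $\cK_\chi\ge(s-s_0)\bJ-C$ and $\cK_\chi\ge\cK_X-C$. By Lemma \ref{lem:basic}(a), the entropy is bounded on each sublevel set of $\cK_\chi$.

\emph{Descent.} Let $\psi\in\cH_P$ be arbitrary. Solve $\Delta_\psi\rho'=R_\psi-\uR-\theta_X(\psi)$, and choose $N$ so large that
\[
\chi'=N\omega_\psi+dd^c\rho'>0 .
\]
Then $\chi'$ is $P$-invariant and $\psi$ is a $\chi'$-solution. Put $\chi_t=(1-t)\chi'+t\chi$ for $0\le t\le1$. Lemma \ref{lem:open} gives a curve of $\chi_t$-solutions $\phi_t$ starting at $\phi_0=\psi$.

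Let $b_t=S_\chi(\phi_t)-S_{\chi'}(\phi_t)$, and let $L_t$ be the operator $L$ for $(\chi_t,\phi_t)$. The equation $S_{\chi_t}(\phi_t)=0$ and its derivative in $t$ say that
\[
S_\chi(\phi_t)=(1-t)\,b_t,\qquad L_t\dot\phi_t=b_t .
\]
By \eqref{hess} we obtain the monotonicity formula
\begin{equation}\label{mono}
\frac{d}{dt}\cK_\chi(\phi_t)=-(1-t)\int\dot\phi_t\,L_t\dot\phi_t\,\mu_{\phi_t}\le0 .
\end{equation}
So the entropy is bounded along the curve. By Theorem \ref{thm:compact} with $\ep_j=0$ and by Lemma \ref{lem:open}, the curve extends to all of $[0,1]$. Its endpoint is a $\chi$-solution with $\cK_\chi(\phi_1)\le\cK_\chi(\psi)$.

\emph{Uniqueness.} Let $\psi_0,\psi_1\in\cH_P$ be $\chi$-solutions, and put $\psi_r=(1-r)\psi_0+r\psi_1$ for $0\le r\le1$. Carry out the descent from each $\psi_r$, with one $N$ for all $r$. This gives forms $\chi_{r,t}$, smooth in $(r,t)$, and curves $t\mapsto\phi_{r,t}$.

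These curves depend continuously on $r$. Indeed, apply Lemma \ref{lem:open} along the compact curve $\phi_{r_0,\cdot}$. For $r$ near $r_0$ it gives curves of solutions that start at $\psi_r$ and vary continuously with $r$. By local uniqueness they are the curves $\phi_{r,\cdot}$.

The $\chi$-solutions are isolated, again by Lemma \ref{lem:open}, so $\phi_{r,1}$ does not depend on $r$. For $r=0$ and $r=1$, the potential $\psi_r$ solves the equations at both $t=0$ and $t=1$. It therefore solves them for every $t$, and $\phi_{r,t}=\psi_r$. Hence $\psi_0=\psi_1$.

Every $\psi\in\cH_P$ thus descends to the same solution, which is therefore a minimizer.
\end{proof}

\begin{proof}[Proof that each of {\rm(2), (3), (4)} implies {\rm(1)} in Theorem \ref{thm:all}]
Let $(P,\Gamma)$ be $(T,G)$, $(K,G)$ or $(K_0,G_0)$ respectively. In each case $\cK_X$ is $\Gamma$-invariant on $\cH_X$, by Lemma \ref{lem:basic}(c).

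Take $\ep_j\downarrow0$, and let $\phi_j\in\cH_P$ be the $\ep_j\omega$-solution given by Proposition \ref{prop:twisted}. Then
\[
\cK_X(\phi_j)\le\cK_{\ep_j\omega}(\phi_j)\le\cK_{\ep_j\omega}(0)=0 .
\]
By properness and \eqref{dJ}, there are $\sigma_j\in\Gamma$ with $J(\sigma_j\cdot\phi_j)\le C$. Since $\cK_X(\sigma_j\cdot\phi_j)\le0$, the potentials $\sigma_j\cdot\phi_j\in\cH_X$ have bounded entropy by Lemma \ref{lem:basic}(a). By \eqref{symm} they are $\ep_j\sigma_j^*\omega$-solutions. Theorem \ref{thm:compact}, with $\chi_j=0$ and $\psi_j=\sigma_j\cdot0$, produces a $0$-solution.
\end{proof}

\subsection{Existence implies properness modulo $G$}
Suppose that $[\omega]$ contains an extremal metric. By Theorem \ref{calabi} and the conjugacy of maximal compact subgroups, we can move it by an automorphism to a $K$-invariant one. Then its vector field is $V$, and \eqref{decomp} holds. We take this metric as the base metric $\omega$. This changes $\cK_X$ by a constant and $d_{1,\Gamma}(0,\cdot)$ by a bounded function. Now $0$ is an $s\omega$-solution for every $s\ge0$.

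We do not yet know that $\cK_X$ is bounded below, so we work with the whole family
\[
E_s=\cK_{s\omega}=\cK_X+s\bJ\qquad(s\ge0).
\]
Put $\Gamma=G_0$ if $s=0$, and $\Gamma=\{1\}$ if $s>0$. In both cases $\Gamma$ preserves $E_s$ and the form $s\omega$. We measure the distance to the orbit $\Gamma\cdot0$ by
\[
D(\phi)=\inf_{\sigma\in\Gamma}\osc(\sigma\cdot\phi).
\]
This function is $\Gamma$-invariant, and $|D(\phi)-D(\phi')|\le\osc(\phi-\phi')$. By Lemma \ref{lem:basic}(a) and \eqref{IJ},
\begin{equation}\label{entE}
H(\phi)\le E_s(\phi)+C\qquad\text{if }\osc\phi\le1 .
\end{equation}

Suppose that $E_s$ is bounded below on $\cH_X$. For $\ep>0$ and $\psi\in\cH_X$, Proposition \ref{prop:twisted} then gives a unique $(s\omega+\ep\omega_\psi)$-solution $\Phi_\ep(\psi)\in\cH_X$. It minimizes
\begin{equation}\label{prox}
\phi\longmapsto\cK_{s\omega+\ep\omega_\psi}(\phi)=E_s(\phi)+\ep\bJ(\phi)+\ep\int\psi\,(\mu_\phi-\mu_0).
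\end{equation}
By uniqueness and \eqref{symm}, the map $\Phi_\ep$ is $\Gamma$-equivariant and fixes every $s\omega$-solution. By uniqueness and Lemma \ref{lem:open}, the curve $t\mapsto\Phi_\ep(t\psi)$ is continuous on $[0,1]$.

\begin{lemma}\label{lem:isolated}
Suppose that $E_s$ is bounded below on $\cH_X$.
\begin{enumerate}
\item[(a)] $E_s\ge0$ on $\cH_X$, with equality at every $s\omega$-solution.
\item[(b)] There is $r\in(0,1)$ such that every $s\omega$-solution with $D\le r$ lies in $\Gamma\cdot0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An $s\omega$-solution $\psi$ equals $\Phi_\ep(\psi)$, so it minimizes \eqref{prox} for every $\ep>0$. Letting $\ep\to0$, we see that it minimizes $E_s$. This applies in particular to $\psi=0$.

(b) This is a local statement, proved by the usual slice argument (compare \cite{Ca2}). If it fails, there are solutions $\phi_j\notin\Gamma\cdot0$ with $D(\phi_j)\to0$. After moving them by $\Gamma$, we have $\osc\phi_j\to0$. Their entropy is bounded by (a) and \eqref{entE}, so $\phi_j\to0$ smoothly by Theorem \ref{thm:compact}.

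Let $L$ be the linearization of $-S_{s\omega}$ at $0$. Let $\cN$ be its kernel among functions of mean zero, and $\pi$ the $L^2(\mu_0)$-projection onto $\cN$. By \eqref{hess}, $\cN$ is zero if $s>0$ and consists of the Killing potentials of mean zero if $s=0$. For $\zeta\in\cN$, let $\sigma_\zeta\in\Gamma$ be the time-one flow of $\re\nabla^{1,0}\zeta$. Then $\sigma_\zeta\cdot0=\zeta+O(|\zeta|^2)$, so the $\zeta$-derivative of $\pi(\sigma_\zeta\cdot\phi)$ at $(0,0)$ is the identity. The implicit function theorem gives $\zeta_j\to0$ with $\pi(\sigma_{\zeta_j}\cdot\phi_j)=0$.

We may therefore assume that $\phi_j\perp\R\oplus\cN$, and still $\phi_j\to0$ smoothly. Then
\[
\|\phi_j\|_{C^{4,\gamma}}\le C\|L\phi_j\|_{C^\gamma}
=C\|L\phi_j+S_{s\omega}(\phi_j)\|_{C^\gamma}\le C\|\phi_j\|^2_{C^{4,\gamma}} .
\]
So $\phi_j=0$ for large $j$, a contradiction.
\end{proof}

\begin{prop}\label{prop:coercive}
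If $E_s$ is bounded below on $\cH_X$, then $E_s\ge\ep J_\Gamma-\frac12$ on $\cH_X$ for some $\ep>0$.
\end{prop}

\begin{proof}
Let $\psi\in\cH_X$ with $\sup\psi=0$. Suppose first that $\phi=\Phi_\ep(\psi)$ has $\osc\phi\le1$. By Lemma \ref{lem:basic}(b), \eqref{entE} and $E_s\ge0$, the value of \eqref{prox} at $\phi$ is at least
\[
E_s(\phi)-C\ep\,(1+E_s(\phi))\ge\tfrac12\big(E_s(\phi)-1\big),
\]
provided $\ep\le1/(2C)$. Here $C$ does not depend on $\psi$. The values of \eqref{prox} at $0$ and at $\psi$ are $0$ and $E_s(\psi)-\ep J(\psi)$. Since $\phi$ is the minimizer, we have shown that, for small $\ep$,
\begin{equation}\label{key}
\osc\Phi_\ep(\psi)\le1\quad\Longrightarrow\quad
E_s(\Phi_\ep(\psi))\le1\ \text{ and }\ E_s(\psi)\ge\ep J(\psi)-\tfrac12 .
\end{equation}

Let $r$ be as in Lemma \ref{lem:isolated}. We claim that, if $\ep$ is small enough, $D(\Phi_\ep(\psi))\ne r$ for all $\psi\in\cH_X$. Otherwise there are $\ep_j\to0$ and $\phi_j=\Phi_{\ep_j}(\psi_j)$ with $D(\phi_j)=r$. By equivariance we may assume that $\osc\phi_j\le1$. The entropy of $\phi_j$ is then bounded, by \eqref{key} and \eqref{entE}. Theorem \ref{thm:compact} gives a uniform limit, which is an $s\omega$-solution with $D=r$. This contradicts Lemma \ref{lem:isolated}(b) and proves the claim.

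Fix such an $\ep$, and let $\psi\in\cH_X$. The continuous function $t\mapsto D(\Phi_\ep(t\psi))$ vanishes at $t=0$ and never equals $r$. Hence $D(\Phi_\ep(\psi))<r$, and $\osc\Phi_\ep(\sigma\cdot\psi)\le1$ for some $\sigma\in\Gamma$. By \eqref{key},
\[
E_s(\psi)=E_s(\sigma\cdot\psi)\ge\ep J(\sigma\cdot\psi)-\tfrac12\ge\ep J_\Gamma(\psi)-\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:all}]
Let $s_*$ be the infimum of those $s\ge0$ for which $E_s$ is bounded below on $\cH_X$. It is finite by Lemma \ref{lem:basic}(a). Lemma \ref{lem:isolated}(a) gives $E_s\ge0$ for all $s>s_*$, and hence $E_{s_*}\ge0$.

If $s_*>0$, Proposition \ref{prop:coercive} applies with $\Gamma=\{1\}$ and gives $E_{s_*}\ge\frac\ep n\bJ-\frac12$. Then $E_s$ is bounded below for some $s<s_*$, which is impossible. So $s_*=0$.

Proposition \ref{prop:coercive} with $s=0$, together with \eqref{dJ}, now gives
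\[
\cK_X\ge\delta\,d_{1,G_0}(0,\cdot)-C\quad\text{on }\cH_X .
\]
Since $\cH_K\subset\cH_{K_0}\subset\cH_X$, $d_{1,G}\le d_{1,G_0}$, and \eqref{decomp} holds, this implies (2), (3) and (4).
\end{proof}

\begin{rmk}
The argument also recovers two results of Berman and Berndtsson \cite{BB} that serve as inputs in \cite{He}. An extremal metric minimizes $\cK_X$, by Lemma \ref{lem:isolated}(a). It is also unique modulo automorphisms: any $0$-solution $\psi$ satisfies $D(\psi)=D(\Phi_\ep(\psi))<r$, and so lies in $G_0\cdot0$.
\end{rmk}

\end{document}
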